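\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Sharp asymptotics for super-logarithmic cliques]{Sharp asymptotics for super-logarithmic cliques in dense inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKinley showed that if a graphon $W$ equals $1$ at finitely many diagonal points and falls off linearly near them, then $\GG(n,W)$ has clique number $\Theta(\sqrt n)$. We prove that the clique number is $(\gamma+o(1))\sqrt n$ for a constant $\gamma$, assuming regularity between the points when there are several. We prove the analogous result for every exponent in $(0,1)$. The main step is to show that the independence ratio of a sparse inhomogeneous random graph converges for every kernel, with no positivity assumption. We also give a necessary and sufficient condition for an arbitrary graphon to have clique number of a given polynomial order.
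\end{abstract}

\maketitle

\section{Introduction}

For fixed $p\in(0,1)$, the clique number of the Erd\H{o}s--R\'enyi random graph is known to first order: $\omega(G_{n,p})=(2+o(1))\log n/\log(1/p)$ asymptotically almost surely (a.a.s.) \cite{GM,Mat}. This paper concerns the same first-order question for inhomogeneous random graphs whose edge probabilities come arbitrarily close to $1$.

A \emph{graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. The vertices of $\GG(n,W)$ are independent uniform points $x_1,\dots,x_n$, and each pair is joined independently with probability $W(x_i,x_j)$. Dole\v{z}al, Hladk\'y and M\'ath\'e \cite{DHM} found the limit of $\omega(\GG(n,W))/\log n$ when $W$ is bounded away from $0$ and $1$. They also proved \cite[Thm.~2.2]{DHM} that, for every graphon,
\begin{equation}\label{eq:conc}
\omega(\GG(n,W))=(1+o(1))\,\Ex\,\omega(\GG(n,W))\quad\text{a.a.s.,}
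\end{equation}
although the expectation can oscillate wildly with $n$. McKinley found natural conditions that give polynomial growth.

\begin{theorem}[McKinley {\cite[Thm.~1.5]{Mc}}]\label{thm:mck}
Suppose that $W(a_i,a_i)=1$ for $i=1,\dots,k$, that the directional derivatives of $W$ at these points exist and are uniformly bounded away from $0$ and $-\infty$, and that $W$ is essentially bounded away from $1$ near every other diagonal point. Then a.a.s.\ $\omega(\GG(n,W))=\Theta(\sqrt n)$.
\end{theorem}

She also showed that $(1-x^r)(1-y^r)$ gives clique number $\Theta(n^{r/(r+1)})$. Her upper and lower bounds differ by constant factors, and she proved that the variance of the number of cliques is too large for a direct second moment argument. To our knowledge it has remained open, even for $W=(1-x)(1-y)$, whether $\omega/\sqrt n$ converges. Our main result is that it does.

Say that $W$ has a \emph{tangent of order $r$} at $(a,b)$ if $1-W(a+x,b+y)=O((|x|+|y|)^r)$ as $(x,y)\to0$, and
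\[
\kappa_{a,b}(x,y)=\lim_{t\downarrow0}t^{-r}\bigl(1-W(a+tx,b+ty)\bigr)
\]
exists for almost every $(x,y)$ pointing into the square.

\begin{theorem}\label{thm:main}
Let $r,c>0$, let $a_1,\dots,a_k\in[0,1]$ be distinct, with $k\ge1$, and suppose that
\begin{enumerate}[(i)]
\item $W$ has a tangent of order $r$ at each $(a_i,a_i)$, and $1-W(a_i+x,a_i+y)\ge c(|x|+|y|)^r$ for small $x,y$;
\item $W$ is essentially bounded away from $1$ near every other diagonal point;
\item for $i\ne j$, either $W$ has a tangent of order $r$ at $(a_i,a_j)$, or it is essentially bounded away from $1$ near that point.
\end{enumerate}
Then there is a constant $\gamma\in(0,\infty)$, depending only on the tangents, such that a.a.s.
\[
\omega(\GG(n,W))=(\gamma+o(1))\,n^{r/(r+1)}.
\]
\end{theorem}

For $r=1$, conditions (i) and (ii) are the hypotheses of Theorem~\ref{thm:mck}, with the uniform bounds understood to apply to the difference quotients. They have to be understood in this way. Indeed, let $1-W=(x+y)/2$, except that $1-W=\min(x,y)^{10}$ on the cusp $0<|x-y|<\min(x,y)^2$. The cusp changes no directional derivative at the origin, but Lemma~\ref{lem:turan}, applied to $[x,x+x^2]$ with $x=n^{-1/12}$, gives cliques of order $n^{5/6}$. Condition (iii) is empty when $k=1$. Some condition of this kind is needed, because $W$ could alternate between $0$ and $1$ on widely separated scales near $(a_1,a_2)$.

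Near the points $a_i$, the complement of $\GG(n,W)$ is a sparse inhomogeneous random graph in the sense of \cite{BJR}. Theorem~\ref{thm:main} therefore rests on the following result. Here $\alpha$ denotes the independence number, and probabilities exceeding $1$ are replaced by $1$.

\begin{theorem}\label{thm:sparse}
Let $\kappa\ge0$ be a symmetric integrable kernel on a probability space. There is a constant $\iota(\kappa)$ such that $\alpha(\GG(N,\kappa_N/N))/N\to\iota(\kappa)$ in probability whenever $\kappa_N\to\kappa$ in $L^1$.
\end{theorem}

For constant $\kappa$ this is a theorem of Bayati, Gamarnik and Tetali \cite{BGT}; see also Salez \cite{Sa}. Their interpolation method needs a positivity condition, whereas the kernels that arise here, such as $x+y$, are not positive semidefinite. The corresponding obstacle for Gaussian spin glasses was overcome recently \cite{CIM,BM,CHI}. For diluted models, the recent proof of the M\'ezard--Parisi formula \cite{OAI} concerns the Panchenko--Talagrand class, where interpolation is available. We know of no earlier result that covers general sparse kernels.

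Our proof passes from one size to another through a Markov chain on a tree. We first change a few edges of a large random graph so that, with labels encoding a nearly optimal independent set, it looks locally like such a chain. The same chain can be planted at any other size, and we must show that the planted graph is nearly uniform. If it is not, the cavity method produces a fixed point of belief propagation with positive Bethe functional. We show that messages with a value at least as large can be computed locally from the labels. They then exist on the original graph too, and give a description of it that is shorter than its entropy allows.

Several ingredients are borrowed. Markov approximation on trees comes from Bowen \cite{Bo}, and our editing procedure is a local version of Marton's coupling \cite{Mar}. Entropy inequalities for processes on random regular graphs were developed in \cite{BS,BBS,Sh}, and comparison with a planted model is used in \cite{AC,CKPZ}. The cavity computation follows the scheme of \cite{ASS,CKPZ}, with the pinning lemma of \cite{Mo}; see \cite{DM} for a related fixed-point representation. Monotonicity of the Bethe functional under density evolution is familiar in coding theory \cite{KYMP}, and Step~1 of Section~\ref{sec:lower} proves endogeny in the sense of \cite{AB}.

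Our second improvement of Theorem~\ref{thm:mck} removes all of its hypotheses. For $0<s\le1$ let
\[
q_W(s)=\inf_{|A|\ge s}\frac1{|A|^2}\iint_{A\times A}(1-W),
\]
where $|A|$ is Lebesgue measure.

\begin{theorem}\label{thm:order}
Let $W$ be any graphon and let $r>0$. Then $\omega(\GG(n,W))=\Theta(n^{r/(r+1)})$ a.a.s.\ if and only if $q_W(s)=\Theta(s^r)$ as $s\to0$.
\end{theorem}

Bounds of this type with logarithmic losses are familiar from the container method \cite{KW,BlS}. We avoid the loss by an entropy argument in the spirit of \cite{KS}. These results settle two examples from \cite[Sec.~5]{Mc}, where the bounds obtained were $n^{1/2+o(1)}$ and $\Omega(\sqrt n)$ respectively.

\begin{proposition}\label{prop:examples}
If $W=1-|x-y|$, then a.a.s.\ $\omega(\GG(n,W))=(\gamma+o(1))\sqrt n$ for some $\gamma\in(0,\infty)$. If $W=(1-f(x))(1-f(y))$ with $f(x)=x\sin^2(1/x)$, then a.a.s.\ $\omega(\GG(n,W))=\Theta(n^{2/3})$.
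\end{proposition}

The constants $\gamma$ are described by \eqref{eq:gamma} and \eqref{eq:formula}. We obtain neither a closed form for them nor a rate of convergence.

Section~\ref{sec:prelim} sets up the tools for sparse graphs. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:sparse}, which is proved in Section~\ref{sec:sparse}. Sections~\ref{sec:order} and~\ref{sec:examples} prove Theorem~\ref{thm:order} and Proposition~\ref{prop:examples}.

\section{Preliminaries}\label{sec:prelim}

We write $H$, $I$ and $D(\cdot\|\cdot)$ for entropy, mutual information and relative entropy, and $h$ for the binary entropy function. Logarithms are natural.

\subsection{Pairings}
Fix a finite set of \emph{colors} with an involution $c\mapsto\bar c$ that has no fixed point. A \emph{shape} is a finite list $(c_1,\dots,c_d)$ of colors. A vertex of this shape has $d$ numbered \emph{ports}, the $i$th of color $c_i$. A \emph{pairing} is a perfect matching of the ports that always joins a color $c$ to $\bar c$. We also view it as a multigraph.

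Fix a positive probability distribution $p$ on finitely many shapes. Let $\lambda_c$ be the expected number of ports of color $c$, assume $\lambda_c=\lambda_{\bar c}>0$, and put $\lambda=\frac12\sum_c\lambda_c$. A sequence of vertex sets with prescribed shapes is \emph{admissible} if the sizes tend to infinity, the shape frequencies tend to $p$, and each set has a pairing. We write $U$ for the uniform pairing. For any random pairing $G$ of the same ports, put $D(G)=D(G\|U)=H(U)-H(G)$.

\begin{lemma}\label{lem:transport}
If pairings have $m$ edges, then $\Ex\alpha(G)\le\Ex\alpha(U)+\sqrt{8mD(G)}$.
\end{lemma}

\begin{proof}
Switching two edges changes $\alpha$ by at most $2$. Exposing $U$ edge by edge therefore gives $\log\Ex e^{t(\alpha(U)-\Ex\alpha(U))}\le2t^2m$. By the variational formula for relative entropy, $t(\Ex\alpha(G)-\Ex\alpha(U))\le D(G)+2t^2m$. Now optimize over $t>0$.
\end{proof}

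Random vertex-labeled pairings \emph{converge locally} to a random labeled tree if, for each radius, the empirical distribution of balls converges in probability to the distribution of the ball in the tree. Balls record shapes, port numbers and labels. The \emph{half-tree behind a port} is the part of the tree on that port's side of its edge. In a finite graph, balls and half-trees are unfolded along non-backtracking paths.

We use the following standard \emph{gluing rule}, which is proved by exposing partners one at a time. Suppose that a locally convergent sequence has unpaired ports, divided by their labels into finitely many groups, and that prescribed groups are paired uniformly. Then the result converges locally. Its limit is obtained by recursively attaching, at each such port, an independent copy of the half-tree behind a typical port of the partner group.

\subsection{Markov models and messages}
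A \emph{model} has a finite set $\Sigma$ of \emph{states}, each with a shape, and a positive distribution $p$ on $\Sigma$ inducing the given distribution on shapes. A \emph{port state} is a pair $\ell=(x,i)$, where $i$ numbers a port of the state $x$. The port states of color $c$ carry the distribution $\nu_c(x,i)=p(x)/\lambda_c$. The model also has a function $\tau\colon\Sigma\to\{0,1\}$ and a kernel $w$, defined on port states of opposite colors, with
\[
w(\ell,\ell')=w(\ell',\ell)>0,\qquad\sum_{\ell'}w(\ell,\ell')\nu_{\bar c}(\ell')=1 .
\]
In the \emph{tree of the model} the root has law $p$, and opposite a port in state $\ell$ lies, independently, a port in state $\ell'$ with probability $w(\ell,\ell')\nu_{\bar c}(\ell')$. A typical edge of color $c$ thus has $(\ell,\ell')\sim w\cdot(\nu_c\otimes\nu_{\bar c})$. The \emph{value} of the model is
\[
v=\Pr[\tau=1]-\tfrac12\sum_c\lambda_c\Pr[\tau=1\text{ at both ends of an edge of color }c].
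\]

An \emph{experiment} $\pi$ gives, for each color $c$, a channel whose input is a port state of color $c$. We identify it with the laws $\pi_c$ of the posterior distribution $m$ of the input, under the prior $\nu_c$. These are the probability measures on a simplex with barycenter $\nu_c$, and they form a weakly compact set. Write $\pi\preceq\pi'$ if $\pi$ is obtained from $\pi'$ by random post-processing. By Blackwell's theorem \cite{Bl} this is the convex order. In particular it is closed, increasing sequences converge, and $V(\pi)=\sum_c\int|m|^2\,d\pi_c$ is increasing.

The \emph{message} received at a port is the output of $\pi$ at the opposite port. If the receiving port has state $\ell$ and color $c$, the message, viewed as a posterior, has law
\[
\hat m(\ell)\,\pi_{\bar c}(dm),\qquad\text{where }\hat m(\ell)=\sum_{\ell'}w(\ell,\ell')m(\ell').
\]
The numbers $\hat m(\ell)$ lie between two positive constants.

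Let a vertex be \emph{pinned} with probability $\rho$, and let $Z$ consist of its shape and, if it is pinned, its state. Define $T_\rho\pi$ to be the experiment that, on input $(x,i)$, outputs $Z$, $i$, and independent messages received at the ports other than $i$. With $\Lambda(t)=t\log t$, put
\begin{align*}
S_\rho(\pi)&=\Ex\int\Lambda\Bigl(\Ex\Bigl[\,\prod_j\hat m_j(x,j)\Bigm|Z\Bigr]\Bigr)\prod_j\pi_{\bar c_j}(dm_j),\\
E(\pi,\pi')&=\tfrac12\sum_c\lambda_c\iint\Lambda\Bigl(\sum_{\ell,\ell'}w(\ell,\ell')m(\ell)m'(\ell')\Bigr)\pi_c(dm)\,\pi'_{\bar c}(dm').
\end{align*}
Thus $S_\rho$ is the relative entropy of the messages received at a vertex, given $Z$, with respect to the product of the laws $\pi_{\bar c_j}$. The double integral in $E$ is the mutual information between the outputs at the two ends of an edge. The maps $T_\rho$, $S_\rho$ and $E$ are continuous, $T_\rho\pi$ increases with $\pi$ and $\rho$, and $S_\rho$ increases with $\rho$. Finally, put
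\[
B_\rho(\pi)=S_\rho(\pi)-E(\pi,\pi),\qquad B^*=\sup\{B_0(\pi):\pi\preceq T_0\pi\}.
\]
The uninformative experiment shows that $B^*\ge0$.

\begin{lemma}\label{lem:ascent}
If $\pi\preceq\pi'=T_\rho\pi$, then $B_\rho(\pi')\ge B_\rho(\pi)$.
\end{lemma}

\begin{proof}
Realize each output $Y$ of $\pi$ as a function of the output $Y'$ of $\pi'$. By the chain rule, $S_\rho(\pi')-S_\rho(\pi)$ is the relative entropy of $(Y'_j)_j$, given $Z$ and $(Y_j)_j$, with respect to a product measure. It is therefore at least the sum of the relative entropies of the marginals. Averaged over the ports of one color, the term for port $j$ is $I(Y'_j;\hat Y\mid Y_j)$, where $\hat Y=(Z,j,(Y_i)_{i\ne j})$ is the output of $T_\rho\pi$. Hence
\[
S_\rho(\pi')-S_\rho(\pi)\ge2E(\pi',\pi')-2E(\pi,\pi'),
\]
and so $B_\rho(\pi')-B_\rho(\pi)\ge E(\pi',\pi')-2E(\pi,\pi')+E(\pi,\pi)$. By the chain rule again, the right side is $\frac12\sum_c\lambda_cI(Y';\tilde Y'\mid Y,\tilde Y)\ge0$, where tildes denote outputs at the other end of an edge.
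\end{proof}

\section{$W$-random graphs with clique number $(\gamma+o(1))n^{r/(r+1)}$}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:sparse}]
Put $t=n^{-1/(r+1)}$ and $N=nt=t^{-r}$. For $R\ge1$, the \emph{window} at $a_i$ is the set of points within distance $Rt$ of $a_i$. Call a nonempty set $A\subseteq\{1,\dots,k\}$ \emph{compatible} if $W$ has a tangent of order $r$ at $(a_i,a_j)$ for all $i,j\in A$.

For such a set, rescale its windows by $1/t$. This gives a disjoint union $X$ of intervals, on which the tangents define a kernel $\kappa$. The windows contain $(|X|+o(1))N$ vertices, and by dominated convergence $N(1-W)$ tends to $\kappa$ in $L^1(X^2)$. Apply Theorem~\ref{thm:sparse} to the complementary graph, with normalized measure on $X$. The largest clique in these windows has $(\gamma_{A,R}+o(1))N$ vertices a.a.s., where $\gamma_{A,R}=|X|\,\iota(|X|\kappa)$. This number is positive by Tur\'an's theorem, and it increases with $R$. Set
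\begin{equation}\label{eq:gamma}
\gamma=\max_{A\text{ compatible}}\ \lim_{R\to\infty}\gamma_{A,R}.
\end{equation}
The lower bound in the theorem follows.

For the upper bound we use the first moment estimate $\Ex\alpha(G_{m,p})\le Cp^{-1}\log(2+mp)$. Fix $\delta>0$ so that the inequality in (i) holds for $|x|,|y|\le\delta$. By (ii) and compactness, the points at distance at least $\delta$ from every $a_i$ are covered by finitely many intervals on whose squares $W$ is essentially bounded away from $1$. They contribute $O(\log n)$ to the expected clique number.

The shell $2^jRt<|x-a_i|\le\min(2^{j+1}Rt,\delta)$ contains at most $2^{j+1}RN$ vertices in expectation. Each pair in it is a non-edge with probability at least $c(2^jR)^r/N$. So all the shells together contribute at most
\[
CN\sum_{j\ge0}(2^jR)^{-r}\log(2^{j+1}R)=\eps(R)N
\]
in expectation, where $\eps(R)\to0$ as $R\to\infty$.

Finally, suppose $W$ is essentially bounded away from $1$ near $(a_i,a_j)$. A union bound shows that a.a.s.\ no two sets of $C\log n$ vertices, one in each of the two windows, are completely joined. By (iii), the windows in which a clique has more than $C\log n$ vertices therefore form a compatible set, if there are any. Thus $\omega/N$ is a.a.s.\ at most $\max_A\gamma_{A,R}+o(1)$ plus a variable of mean at most $\eps(R)+o(1)$. Taking $R=1$ shows that $\gamma<\infty$, and letting $R\to\infty$ completes the proof.
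\end{proof}

\section{The independence ratio of sparse random graphs}\label{sec:sparse}

We prove Theorem~\ref{thm:sparse} through the following statement about pairings.

\begin{theorem}\label{thm:pairing}
Along every admissible sequence of sizes $N$,
\begin{equation}\label{eq:formula}
\frac{\Ex\alpha(U)}{N}\longrightarrow\sup_{\text{models}}\bigl(v-\sqrt{8\lambda B^*}\bigr).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}, assuming Theorem~\ref{thm:pairing}]
By vertex exposure, $\alpha/N$ is concentrated about its mean. Changing the kernel by $\eps$ in $L^1$ changes at most $\eps N$ edges in expectation. So it suffices to prove convergence of the mean for a fixed positive step function $\kappa$.

At the cost of $O(1)$ edges in expectation, we may instead place a Poisson number of arcs, with mean $\kappa/(2N)$, on each ordered pair of vertices. Give the tail and head of an arc from step $i$ to step $j$ the opposite colors $(i,j,+)$ and $(i,j,-)$. Delete all arcs that meet a vertex of degree greater than $\Delta$. This removes at most $\eps(\Delta)N$ arcs in expectation, where $\eps(\Delta)\to0$. The remaining shape frequencies converge in probability. Given the shapes, the remaining pairing is uniform, because exchanging the heads of two remaining arcs of the same color preserves probabilities. Apply Theorem~\ref{thm:pairing} and let $\Delta\to\infty$.
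\end{proof}

Theorem~\ref{thm:pairing} follows from three propositions.

\begin{proposition}\label{prop:approx}
Let $a=\limsup\Ex\alpha(U)/N$ along an admissible sequence, and let $\eta>0$. There is a model with $v\ge a-\eta$ and, along a subsequence, there are random state-labeled pairings $(G,x)$ that converge locally to its tree and satisfy $D(G)\le\eta N$.
\end{proposition}

\begin{proposition}\label{prop:lower}
If $(G,x)$ converges locally to the tree of a model, then $\liminf D(G)/N\ge B^*$.
\end{proposition}

For the third, fix a model and $0<\theta<1$. On $M$ vertices with given shapes, prescribe the number $n(x)$ of vertices in each state and the number $n(\ell,\ell')$ of edges joining each pair of port states, with
\[
n(x)/M\to p(x),\qquad n(\ell,\ell')/M\to\theta\lambda_c\,w(\ell,\ell')\nu_c(\ell)\nu_{\bar c}(\ell').
\]
A \emph{$\theta$-sample} is a uniformly random assignment of states, together with a partial pairing, having these counts. Since $\theta<1$, such counts can be chosen for all large members of any admissible sequence.

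\begin{proposition}\label{prop:upper}
Complete a $\theta$-sample on an admissible sequence to a pairing $G$, uniformly at random. Then $\limsup D(G)/M\le B^*$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pairing}]
In a completed $\theta$-sample, take the vertices with $\tau=1$ and remove one end of each edge between them. This leaves an independent set of size at least $(v-(1-\theta)\lambda-o(1))M$. By Proposition~\ref{prop:upper} and Lemma~\ref{lem:transport}, and on letting $\theta\to1$, the lower limit of $\Ex\alpha(U)/M$ is at least $v-\sqrt{8\lambda B^*}$ for every model. Conversely, Propositions~\ref{prop:approx} and~\ref{prop:lower} give a model with $v\ge a-\eta$ and $B^*\le\eta$, where $a$ is the upper limit and $\eta>0$ is arbitrary.
\end{proof}

\subsection{Approximation by a Markov model}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
\step{Step 1: a local limit.}
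For a vertex set $\tau$, let $\Phi_G(\tau)$ be $|\tau|$ minus the number of edges inside $\tau$, so that $\max_\tau\Phi_G(\tau)=\alpha(G)$. Choose $\beta>(2\log2)/\eta$. Let $P$ be the law of $(U,\tau)$ when, given $U$, the set $\tau$ has probability proportional to $e^{\beta\Phi_U(\tau)}$. Then $\Ex\Phi_U(\tau)\ge\Ex\alpha(U)-\eta N/2$, and
\begin{equation}\label{eq:lip}
\text{replacing $k$ edges of the pairing changes $\log P$ by at most $2\beta k$.}
\end{equation}
Pass to a subsequence along which $\Ex\alpha(U)/N\to a$ and the empirical distribution of $\tau$-labeled neighborhoods converges in law. Almost every limit $\mu$ is supported on trees, since $U$ has few short cycles.

Fix a color and a depth. Let $u(A,A')$ be the frequency of edges of that color whose two half-trees, truncated at that depth, are $A$ and $A'$. Switching two distant edges of types $(A,A')$ and $(C,C')$ gives edges of types $(A,C')$ and $(C,A')$. This operation is reversible, changes $P$ by a factor at most $K=e^{4\beta}$, and changes each local frequency by $O(1/N)$. So, for every continuous function $F\ge0$ of the local frequencies,
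\[
\Ex[F\,u(A,A')u(C,C')]\le K\,\Ex[F\,u(A,C')u(C,A')]+o(1).
\]
The inequality without $F$ and the expectations therefore holds for almost every $\mu$. Summing over $C,C'$ shows that, under $\mu$, the two half-trees at a typical edge of each color have a joint density $g\le K$ with respect to the product of their laws.

Fix such a $\mu$ in the support of the limit law, for which the limit of $\Phi/N$ is at least $a-\eta/2$. Conditioning $P$ on suitable events of probability $e^{-o(N)}$ gives pairs $(G^0,\tau)$ that converge locally to $\mu$ and satisfy $D((G^0,\tau)\|P)=o(N)$.

\step{Step 2: the model.}
Choose $0<\eps<1/2$ with $2\lambda(h(\eps)+\beta\eps)<\eta$, and a rational $0<\theta<1$ with $(1-\theta)\lambda\le\eta/2$. For an integer $R$, the \emph{class} of an edge is the pair of its half-trees truncated at depth $R$. The class of a port is the same pair, with its own half-tree listed first. The state $x_v$ is the $\tau$-labeled ball of radius $R+1$ around $v$. It determines $\tau$ at $v$, the shape of $v$, and the classes of its ports.

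Call a re-pairing \emph{class-preserving} if each port is still joined to a port of the reversed class. By induction on the radius, this leaves all unfolded balls of radius $R+1$ unchanged. So after such a re-pairing, $x$ is still determined by $\tau$ and the pairing.

Condition on the class of a typical edge, and take the total variation distance between the joint law of its two state-labeled half-trees and the product of their marginals. The \emph{defect} is the average of this distance over classes. Given the class, each state-labeled half-tree is a function of the $\tau$-labeled one. By martingale convergence, the conditional expectation of $g$ given the class tends to $g$ in $L^1$ as $R\to\infty$. We can therefore fix $R$ so that the defect is at most $\eps$.

Let $\Sigma$ be the set of states of positive $\mu$-probability. The $o(N)$ vertices in other states play no role. Let $w_0$ be the kernel under which the partner of a port is drawn from $\nu_{\bar c}$ conditioned on having the reversed class. Our model has kernel $w=\theta w_0+1-\theta>0$. Its value is at least $a-\eta/2-(1-\theta)\lambda\ge a-\eta$.

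\step{Step 3: editing the pairing.}
Fix a radius $b$ and a large integer $J$ with $\theta J$ integral. Give each edge an independent uniform \emph{stamp} in $\{1,\dots,J\}$, written on both of its ports. In round $j=1,\dots,\theta J$ we turn $G^{j-1}$ into $G^j$ by a class-preserving re-pairing of ports with stamp $j$.

Before round $j$, call the edges with smaller stamps \emph{processed}. The \emph{view} from a port is the state-labeled half-tree behind it, truncated at depth $2b$ and using only processed edges. For each class $\chi$, let $u$ be the limiting joint law of the two views at an edge of class $\chi$ and stamp $j$. Let $u^\otimes$ be the product of its marginals, and let $\eps_\chi$ be the total variation distance between $u$ and $u^\otimes$.

Release each such edge independently with probability $(1-u^\otimes/u)^+$, evaluated at its views. The measures $(u-u^\otimes)^+$ and $(u^\otimes-u)^+$ have the same marginals. So we can re-pair the released ports with pairs of views occurring at frequencies $(u^\otimes-u)^++o(1)$. Fix such a table of counts, and choose uniformly among the pairings that realize it. After this, the two views at an edge of stamp $j$ are independent in the limit, given its class.

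We claim that each $G^j$ converges locally, and that the defect at a typical unprocessed edge $e$ stays at most $\eps$. Here half-trees also record which edges are processed. Convergence follows from the gluing rule, once each released port is labeled with its own view and the view its new partner is to have.

For the defect, note that views never cross an unprocessed edge. If $e$ remains unprocessed in round $j$, then the stamps and releases on one side of $e$ depend only on that side and on independent randomness. The same holds for the trees glued on at released ports. Thus the two new half-trees are obtained from the two old ones by independent random maps, which cannot increase the defect. This proves the claim. In particular, the average of $\eps_\chi$ is at most $\eps$ in every round, and at most $(\eps\lambda+o(1))N$ edges are released in all.

After the last round, re-pair all unprocessed ports uniformly, respecting only their colors. Call the result $G$.

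\step{Step 4: the local limit of $G$.}
Let $Q_j$ be the limiting law of the ball of radius $b$ in the graph of edges processed by the end of round $j$. In round $j$, each unpaired port of this ball has stamp $j$ independently with probability $1/(J-j+1)=O(1/J)$. The same holds for the unpaired ports in the view of a new partner. The probability that two new edges are involved is therefore $O(J^{-2})$.

Suppose just one port of the ball has stamp $j$. The old ball is contained in the view from that port. By construction, the view from its partner is an independent sample of the view from an unprocessed port of the reversed class. Truncated at depth $b$, the law of this sample is a linear function of $Q_{j-1}$ with bounded coefficients. Hence
\[
Q_j=Q_{j-1}+J^{-1}\Psi_j(Q_{j-1})+O(J^{-2}),
\]
where the $\Psi_j$ are quadratic maps whose coefficients are bounded independently of $J$. The tree with kernel $w_0$ and independent stamps satisfies the same recursion, with the same $Q_0$. So after the last round the two laws differ by $O(1/J)$. The gluing rule now shows that the limiting law of balls of radius $b$ in $(G,x)$ tends, as $J\to\infty$, to that of the tree with kernel $\theta w_0+1-\theta$.

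\step{Step 5: entropy.}
Let $X$ consist of the states and the port stamps. In round $j$, let $G^\cap$ be the set of edges that are not released, and let $s_\chi$ be the number of released edges of class $\chi$. Then
\begin{align*}
H(G^{j-1}\mid X)&\le H(G^\cap\mid X)+\Ex\sum_\chi\log s_\chi!,\\
H(G^j\mid X)&=H(G^\cap\mid X)+H(G^j\mid G^\cap,X)-H(G^\cap\mid G^j,X).
\end{align*}
The last term is the entropy of a subset of the edges with stamp $j$, so it is at most $h(\eps)\lambda N/J+o(N)$.

By Stirling's formula, the logarithm of the number of pairings realizing the table for $\chi$ is $\log s_\chi!-s_\chi I_\chi+o(N)$. Here $I_\chi$ is the mutual information of the law $(u^\otimes-u)^+/\eps_\chi$. This law has density at most $1/\eps_\chi$ with respect to the product measure $u^\otimes$, so $I_\chi\le\log(1/\eps_\chi)$. By concavity, $\Ex\sum_\chi s_\chi I_\chi\le h(\eps)\lambda N/J+o(N)$. Summing over rounds gives
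\[
H(G^{\theta J},X)\ge H(G^0,X)-2h(\eps)\lambda N-o(N).
\]
On both sides $x$ may be replaced by $\tau$, by Step~2. Together with \eqref{eq:lip}, this shows that the relative entropy of the stamped pair $(G^{\theta J},\tau)$, with respect to $P$ with independent stamps, is at most $2\lambda(h(\eps)+\beta\eps)N+o(N)$. The final re-pairing sends this reference law to $U$. Hence $\limsup D(G)/N<\eta$.

This bound does not depend on $b$ or $J$. Letting $b$, and then $J$, tend to infinity slowly enough with $N$ proves the proposition.
\end{proof}

\subsection{A lower bound on relative entropy}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $\pi\preceq T_0\pi$. For $0<\rho<1$, the sequence $T_\rho^k\pi$ increases to a fixed point $\pi^\rho$ of $T_\rho$, and $\pi^\rho$ increases with $\rho$. Lemma~\ref{lem:ascent} gives
\begin{equation}\label{eq:Bup}
B_\rho(\pi^\rho)\ge B_\rho(\pi)\ge B_0(\pi).
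\end{equation}
Fix $\rho$ at which the monotone function $\rho\mapsto V(\pi^\rho)$ has a finite derivative. There are arbitrarily small such values.

\step{Step 1: the messages are functions of the tree.}
Consider the half-tree behind a port with state $\ell\sim\nu_c$. Its root $o$ has depth $0$, and its vertices are pinned independently with probability $\rho$. Since $\pi^\rho$ is a fixed point, Kolmogorov's extension theorem gives messages sent toward the root with two properties. Each is computed by Bayes' rule from the messages of the children, as in $T_\rho$. Given the states and pins down to depth $k$, the messages entering depth $k$ are independent, with laws $\hat m(\cdot)\pi^\rho(dm)$.

Let $\cO_k$ consist of the shapes, port numbers and pins down to depth $k$, and the messages entering depth $k$. For every $k$, the message $m_o$ is the posterior of $\ell$ given $\cO_k$. For $v$ at depth $k$, let $m_o^{v,x}$ be the posterior given $\cO_k$ and $x_v=x$, and put
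\[
\mathcal I_k=\Ex\sum_{v\text{ at depth }k}|m_o^{v,x_v}-m_o|^2 .
\]
Pinning each vertex of depth at most $k$ with an additional probability $\delta$ raises $\Ex|m_o|^2$ by $\delta\sum_{j\le k}\mathcal I_j+O_k(\delta^2)$. The resulting experiment is dominated by $T_{\rho+\delta}^{k+1}\pi^\rho\preceq\pi^{\rho+\delta}$. Letting $\delta\to0$ bounds $\sum_{j\le k}\mathcal I_j$ by the derivative of $V(\pi^\rho)$. Hence $\mathcal I_k\to0$.

Now resample the messages entering one vertex $v$ at depth $k$. This leaves each $m_o^{v,x}$ unchanged, and changes the posterior $P_v$ of $x_v$ to some $P_v'\le CP_v$, because the factors $\hat m$ are bounded above and below. The new root message is $m_o'=\sum_xP'_v(x)m_o^{v,x}$, so
\[
|m_o'-m_o|^2\le C\sum_xP_v(x)|m_o^{v,x}-m_o|^2 .
\]
By the Efron--Stein inequality, the expected variance of $m_o$, given the states and pins down to depth $k$, is at most $C\mathcal I_k\to0$. So $m_o$ is almost surely a measurable function of the states and pins in the half-tree. We use this function to define the message sent from every port of the whole tree.

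\step{Step 2: finitely many values suffice.}
Partition each simplex into finitely many cells, and let $y$ be the cell containing a message. Let $\bar\pi$ be the experiment that outputs the cell of a message from $\pi^\rho$. We claim that, for small enough cells,
\begin{equation}\label{eq:room}
T_\rho\bar\pi\succeq T_0\pi^\rho\succeq\pi .
\end{equation}
Indeed, $\hat m(\ell)$ is nearly constant on each cell. So, given the state of a vertex and the cells $y_j$ it receives, the law of the exact messages is at least $(1-\rho)\prod_j\pi^\rho(dm_j\mid y_j)$. We can simulate these messages by sampling from the product when the vertex is not pinned, and from the normalized remainder when it is. This proves the first inequality. The second holds because $\pi^\rho\succeq\pi$ and $T_0\pi\succeq\pi$.

For a port, let $Y^-$ consist of the shapes, port numbers and pins down to depth $k$ in its half-tree, and the cells of the messages sent toward it from depths $1,\dots,k+1$. Let $Y=(Y^-,y)$, where $y$ is the cell of its own message. Both are functions of $\cO_k$, so as experiments they are dominated by $\pi^\rho$. By \eqref{eq:room}, both dominate $T_\rho^{k+1}\bar\pi\succeq T_\rho^k\pi$. They therefore converge to $\pi^\rho$ as $k\to\infty$.

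The posterior given $Y^-$ is $\Ex[m_o\mid Y^-]$, so it converges to $m_o$ in $L^2$. As the $\sigma$-fields increase with $k$, it follows that $H(y\mid Y^-)\to0$. Write $\sigma$ for the experiment with output $Y$. Given $\delta>0$, we can now use \eqref{eq:Bup} to fix $k$ with
\begin{equation}\label{eq:cert}
B_\rho(\sigma)\ge B_0(\pi)-\delta,\qquad\sum_c\lambda_cH(y\mid Y^-)\le\delta .
\end{equation}

\step{Step 3: counting.}
The \emph{record} of a vertex consists of $Z$ and the values $Y$ sent and received at each of its ports. The part $Y^-$ of a sent value is determined by $Z$ and the received values. Write $Y_c$ for the value sent from a typical port of color $c$, and $Y'$ for the value received there. By the definitions of $S_\rho$ and $E$, on the tree
\begin{align*}
H(\text{record}\mid\text{shape})&\le h(\rho)+\rho\log|\Sigma|+\sum_c\lambda_cH(Y_c)-S_\rho(\sigma)+\delta,\\
\tfrac12\sum_c\lambda_cH(Y_c,Y')&=\sum_c\lambda_cH(Y_c)-E(\sigma,\sigma).
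\end{align*}
The variable $Y$ takes finitely many values and is a measurable function of the half-tree. Approximate it by a function of a bounded-depth part of the half-tree, so closely that the left sides change by at most $\delta$. Pin the vertices of $(G,x)$ independently and evaluate this function at every port.

By subadditivity and local convergence, the list of all records has entropy at most $N\,H(\text{record}\mid\text{shape})+o(N)$. Given the records, a port that sends $Y$ and receives $Y'$ must be joined to one that sends $Y'$ and receives $Y$. By Stirling's formula, the conditional entropy of $G$ is at most $H(U)-\frac N2\sum_c\lambda_cH(Y_c,Y')+o(N)$. Adding these bounds and using \eqref{eq:cert},
\[
\liminf D(G)/N\ge B_0(\pi)-h(\rho)-\rho\log|\Sigma|-4\delta .
\]
Let $\delta\to0$, then $\rho\to0$, and take the supremum over $\pi$.
\end{proof}

\subsection{An upper bound on relative entropy}

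\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $H_0=H(x\mid\text{shape})$ for $x\sim p$, and $I_0=\frac12\sum_c\lambda_cI(\ell;\ell')$ for typical edges of the model. In this proof $G$ denotes the partial pairing, together with the shapes.

By Stirling's formula, the states have entropy $H_0M+o(M)$ given the shapes. Given the states, the relative entropy of $G$, with respect to a uniform partial pairing with as many edges of each color, is $\theta I_0M+o(M)$. Without the states it is therefore $(\theta I_0-H_0)M+H(x\mid G)+o(M)$, and completing the pairing cannot increase it. So it suffices to prove
\begin{equation}\label{eq:psi}
\psi\le H_0-\theta I_0+B^*,
\end{equation}
where $\psi$ is the supremum of $\limsup H(x\mid G)/M$ over all sequences of $\theta$-samples. Here we do not require that the ports admit a complete pairing. By diagonalization, some sequence has $H(x\mid G)/M\to\psi$. We work with this sequence.

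\step{Step 1: a path to a smaller sample.}
Let $\theta_1=\theta^{1/3}$. Add edges uniformly, with prescribed counts, to obtain a $\theta_1$-sample. Give the original edges time $\theta$, and give the new ones independent uniform times in $(\theta,\theta_1)$. Number the vertices in uniformly random order. Let $G(n,t)$ consist of the first $n$ vertices and the edges between them of time at most $t$, without the times. For $n_0=\lceil\theta_1M\rceil\le n\le M$, put $t_n=\theta M/n$ and $G_n=G(n,t_n)$. Then $G_M=G$. Conditioned on its shapes and counts, which are concentrated, each $G_n$ is a $\theta$-sample.

Choose $L$ uniformly in $\{1,\dots,\lfloor\sqrt M\rfloor\}$ and reveal $L$ and $x_1,\dots,x_L$. Call these data the \emph{pins}, and put $\cH_n=H(x_{[n]}\mid G_n,\text{pins})$. Revealing the pins or the counts changes these entropies by $o(M)$. The definition of $\psi$ thus gives
\begin{equation}\label{eq:increments}
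\cH_M-\cH_{n_0}\ge(\psi-o(1))(M-n_0).
\end{equation}
Each increment $\cH_n-\cH_{n-1}$ is at most $O(\log M)$, so we may disregard $n>M-M^{2/3}$.

\step{Step 2: one increment.}
Let $\cD$ consist of $G(n-1,t_n)$ and the pins. Let $F_c$ be its set of unpaired ports of color $c$, which has size $(1-\theta+o(1))\lambda_cn$. For $u\in F_c$, let $m_u$ be the posterior of its state $\ell_u$ given $\cD$, and let $\pi_c$ be the empirical distribution of these posteriors. The barycenter of $\pi_c$ tends to $\nu_c$ in probability. We extend $T_0$, $S_0$ and $E$ to such measures by the same formulas.

Condition on $\cD$ and $x_{[n-1]}$. Condition also on the numbers of remaining vertices in each state, and of remaining edges classified by their port states, by which ends lie in $[n-1]$, and by whether their time exceeds $t_n$. Outside an event of probability $O(M^{-2})$, these numbers are within a factor $1+o(1)$ of their means. The conditional law is invariant under permuting the vertices outside $[n-1]$, and under permuting unpaired ports of equal state. Up to factors $1+o(1)$, it follows that:
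\begin{enumerate}[(a)]
\item Vertex $n$ has state distributed as $p$. In $G_n$, each of its ports, of state $\ell$ and color $c$, is independently unpaired with probability $1-\theta$, and is joined to $u\in F_{\bar c}$ with probability $\theta w(\ell,\ell_u)/|F_{\bar c}|$.
\item The edges added to obtain $G_{n-1}$ form a Poisson process, with intensity
\[
\theta\lambda_c\,w(\ell_u,\ell_{u'})/(|F_c||F_{\bar c}|)\quad\text{at }(u,u')\in F_c\times F_{\bar c}.
\]
\end{enumerate}
For (b), note that there are asymptotically $\lambda_cM(n/M)^2$ edges of color $c$ inside $[n-1]$ per unit time, and that $t_{n-1}-t_n\sim\theta M/n^2$.

As reference laws, take (a) and (b) with $w$ replaced by $1$. When $k$ edges are added, the densities with respect to the reference laws are at most $C^{k+1}$. The approximations therefore carry over to relative entropies. The exceptional events, including a loop at vertex $n$, contribute $o(1)$.

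Next we use the pins. By exchangeability, $h_l=H(x_{l+1}\mid G(n-1,t_n),x_{[l]})$ decreases in $l$. For $k$ random unpinned vertices, the relative entropy of their joint posterior with respect to the product of their posteriors has mean at most
\[
k\,\Ex(h_L-h_{L+k})=O(k^2/\sqrt M).
\]
The same conclusion, with error $o(1)$, holds for any bounded number of uniform unpaired ports. So averaging (a) or (b) over the states, given $\cD$, amounts to drawing the $\ell_u$ independently from the $m_u$.

Let $\pi^\circ$ be the experiment that applies $\pi$ with probability $\theta$ and outputs a blank otherwise. Let $\Xi$ be the shape and edges of vertex $n$. The relative entropy of its edges with respect to the reference law is $2\theta I_0+o(1)$ given all states, and $\Ex S_0(\pi^\circ)+o(1)$ given only $\cD$ and its shape. Thus
\begin{align*}
\cH_n-H(x_{[n-1]}\mid\cD)&=H(x_n,\Xi\mid x_{[n-1]},\cD)-H(\Xi\mid\cD)\\
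&=H_0-2\theta I_0+\Ex S_0(\pi^\circ)+o(1).
\end{align*}
Similarly, $G_{n-1}$ is a function of $\cD$ and the edges in (b), so
\[
H(x_{[n-1]}\mid\cD)-\cH_{n-1}\le I(x_{[n-1]};\text{added edges}\mid\cD)=\theta I_0-\theta\,\Ex E(\pi,\pi)+o(1).
\]
Since $E(\pi^\circ,\pi^\circ)=\theta^2E(\pi,\pi)+o(1)$ and $E(\pi,\pi)\ge-o(1)$, we obtain
\begin{equation}\label{eq:onestep}
\cH_n-\cH_{n-1}\le H_0-\theta I_0+\Ex B_0(\pi^\circ)+o(1).
\end{equation}

\step{Step 3: the fixed-point equation.}
Fix an integer $K$. Remove the last $K$ vertices from $G(n-1,t_n)$, and let $\tilde\pi$ be the empirical distribution of posteriors at unpaired ports in what remains. Description (a) and the decorrelation estimate apply equally to restoring these $K$ vertices, and they have two consequences.

First, the posterior of a uniformly chosen old unpaired port changes by $o(1)$ in mean. So $\pi$ and $\tilde\pi$ are asymptotically equal. Second, given the smaller graph and the pins, the $K$ restored vertices are asymptotically independent, and the posteriors at their unpaired ports are distributed according to $T_0\tilde\pi^\circ$.

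On the other hand, by exchangeability these vertices are a uniform sample of the unpinned vertices of $G(n-1,t_n)$. For a continuous test function $f$, sum $f(m_u)$ over their unpaired ports of color $c$, and estimate the sum by Chebyshev's inequality in both ways. This gives
\[
\Ex\Bigl|\int f\,d\pi_c-\int f\,d(T_0\pi^\circ)_c\Bigr|\le O(K^{-1/2})+o(1).
\]

Now choose $n$ uniformly in $(n_0,M-M^{2/3}]$ and take a subsequential limit in distribution of $\pi$. As $K$ is arbitrary, the limit almost surely satisfies $T_0\pi^\circ=\pi\succeq\pi^\circ$. Hence $B_0(\pi^\circ)\le B^*$ almost surely. Combining \eqref{eq:increments} and \eqref{eq:onestep} proves \eqref{eq:psi}.
\end{proof}

\section{All $W$-random graphs with clique number $\Theta(n^{r/(r+1)})$}\label{sec:order}

We now prove Theorem~\ref{thm:order}. Write $q=q_W$, which is nondecreasing, and $\omega_n=\Ex\,\omega(\GG(n,W))$.

\begin{lemma}\label{lem:turan}
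For all $n$ and $s$, we have $\omega_n\ge\frac12\min(ns,1/q(s))$.
\end{lemma}

\begin{proof}
Let $q'>q(s)$ and $k=\min(ns,1/q')$. Take $A$ with $|A|\ge s$ such that $1-W$ has average at most $q'$ on $A\times A$. Keep each vertex in $A$ with probability $k/(n|A|)$, and delete one end of each non-edge. The remaining clique has expected size at least $k-k^2q'/2\ge k/2$. Let $q'\downarrow q(s)$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $b,u>0$. If $q(s)\ge bs^u$ for $s_0\le s\le1$, then $\omega_n\le C(ns_0+b^{-1}s_0^{-u})$, where $C$ depends only on $u$.
\end{lemma}

\begin{proof}
Note that $b\le q(1)\le1$. Constants in this proof depend only on $u$. Let $t_k=\int\prod_{i<j\le k}W(x_i,x_j)$. We show that $t_k\le(Cs_0)^k$ for $k\ge b^{-1}s_0^{-u}$. The lemma then follows from $\Pr[\omega\ge k]\le(en/k)^kt_k$.

Assume $t_k>0$, and let $X_1,\dots,X_k$ have density $\prod W/t_k$. Let $g_j$ be the conditional density of $X_{j+1}$ given $X_1,\dots,X_j$. Put
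\[
d_j=\Ex\log g_j(X_{j+1})-j\,\Ex\log W(X_1,X_2).
\]
The chain rule gives $\sum_{j<k}d_j=-\log t_k$. By exchangeability, the first term of $d_j$ increases from $j$ to $j+1$ by $I(X_{j+1};X_{j+2}\mid X_1,\dots,X_j)$. Bound this below by the variational formula with test function $\log W$. Using $-\log z\ge1-z$, we get
\begin{equation}\label{eq:drift}
d_{j+1}-d_j\ge\Ex\iint g_j(x)g_j(y)(1-W(x,y))\,dx\,dy .
\end{equation}

Every function $0\le f\le1$ is a weak-$*$ limit of indicators with the same integral. Hence $\iint f(x)f(y)(1-W)\ge q(\int f)(\int f)^2$. Apply this to $f=e^{-z}g_j1_{\{g_j\le e^z\}}$, and put $P(z)=\Pr[\log g_j(X_{j+1})\le z]$. With probability at least $P(z)/2$ we have $\int_{g_j\le e^z}g_j\ge P(z)/2$. So, whenever $P(z)>0$, the right side of \eqref{eq:drift} is at least
\[
(P(z)/2)^3\,q\bigl(e^{-z}P(z)/2\bigr).
\]

Let $\delta=u/(3+u)$. There is $z\le d_j+1/\delta$ with $P(z)\ge e^{\delta(z-d_j)-1}$, since otherwise integrating $P$ would give $\Ex\log g_j(X_{j+1})>d_j$. For this $z$ we have $e^{-z}P(z)/2\ge\frac12e^{-d_j-1/\delta}$. As long as this last quantity is at least $s_0$, we conclude that
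\[
d_{j+1}-d_j\ge(2e)^{-3-u}\,b\,e^{-ud_j},\qquad\text{and so}\qquad e^{ud_{j+1}}\ge e^{ud_j}+cb .
\]
The sequence $d_j$ is nonnegative and nondecreasing. Therefore, for $j<k$,
\[
e^{ud_j}\ge c\min\bigl(b(j+1),s_0^{-u}\bigr)\ge c\,s_0^{-u}(j+1)/k .
\]
Multiplying over $j$ and using $k!\ge(k/e)^k$ gives $t_k\le(Cs_0)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By \eqref{eq:conc} we may work with $\omega_n$. If $q(s)=\Theta(s^r)$, apply both lemmas with $s=s_0=n^{-1/(r+1)}$ and $u=r$.

Conversely, suppose $\omega_n=\Theta(n^{r/(r+1)})$. Take $n=\lceil As^{-r-1}\rceil$ for a large constant $A$. Then $\omega_n<ns/2$, so Lemma~\ref{lem:turan} gives $q(s)\ge cs^r$ for small $s$. By monotonicity this holds for all $s$, with a smaller $c$.

For $s\ge s_0$ we now have $q(s)\ge\sqrt{cq(s_0)}\,s^{r/2}$. Apply Lemma~\ref{lem:entropy} with $u=r/2$ and $n=\lceil\eps s_0^{-r-1}\rceil$. For small $s_0$ it gives
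\[
c'\eps^{r/(r+1)}s_0^{-r}\le C\eps s_0^{-r}+C\bigl(q(s_0)s_0^r\bigr)^{-1/2}.
\]
Fix $\eps$ so small that the first term on the right is at most half of the left side. Then $q(s_0)=O(s_0^r)$.
\end{proof}

\section{Two graphons that reach $1$ infinitely often}\label{sec:examples}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Let $W=1-|x-y|$. Since $\int_A|x-y|\,dy\ge|A|^2/4$, we have $s/4\le q_W(s)\le s/3$. So a.a.s.\ $c\sqrt n\le\omega\le C\sqrt n$, by Theorem~\ref{thm:order}. By Theorem~\ref{thm:sparse}, the clique number in a given interval of length $R/\sqrt n$ is $(\gamma_R+o(1))\sqrt n$, where $\gamma_R=R\,\iota(R^2|x-y|)$. Thus $\gamma=\sup_R\gamma_R$ is finite and positive, and $\omega\ge(\gamma-o(1))\sqrt n$ a.a.s.

If $z$ is the median vertex of a $k$-set, then $\sum_{i<j}|x_i-x_j|\ge\frac k4\sum_i|x_i-z|$. So the expected number of $k$-cliques with more than $\eps k$ vertices farther than $R/\sqrt n$ from $z$ is at most
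\[
n\,\frac{(16n/k)^{k-1}}{(k-1)!}\exp\Bigl(-\frac{\eps k^2R}{8\sqrt n}\Bigr).
\]
For large $R$, the sum of this over $k\ge c\sqrt n$ tends to $0$. Hence all but an $\eps$-fraction of a largest clique lies in one of $O(\sqrt n)$ fixed intervals of length $3R/\sqrt n$. By the Chernoff bound and vertex exposure, the clique number in each of these intervals exceeds $(\gamma_{3R}+\eps)\sqrt n$ with probability $e^{-\Omega(\sqrt n)}$. A union bound gives $(1-\eps)\omega\le(\gamma+\eps)\sqrt n$ a.a.s., as required.

For the second graphon, $f(x)\le1-W(x,y)\le f(x)+f(y)$. For small $t$, the part of $\{f\le t\}$ on which $1/x$ is within $\pi/2$ of $j\pi$ has measure $\Theta(j^{-2}\min(1,\sqrt{tj}))$. Summing over $j\ge1$ gives $|\{f\le t\}|=\Theta(\sqrt t)$. These sublevel sets show that $q_W(s)=O(s^2)$. Conversely, $f\ge cs^2$ on at least half of any set of measure at least $s$. So $q_W(s)=\Theta(s^2)$, and Theorem~\ref{thm:order} applies with $r=2$.
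\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AC} D.~Achlioptas and A.~Coja-Oghlan, \emph{Algorithmic barriers from phase transitions}, FOCS 2008.
\bibitem{ASS} M.~Aizenman, R.~Sims and S.~Starr, \emph{Extended variational principle for the Sherrington--Kirkpatrick spin-glass model}, Phys. Rev. B \textbf{68} (2003).
\bibitem{AB} D.~Aldous and A.~Bandyopadhyay, \emph{A survey of max-type recursive distributional equations}, Ann. Appl. Probab. \textbf{15} (2005).
\bibitem{BBS} \'A.~Backhausz, C.~Bordenave and B.~Szegedy, \emph{Typicality and entropy of processes on infinite trees}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{58} (2022).
\bibitem{BS} \'A.~Backhausz and B.~Szegedy, \emph{On large-girth regular graphs and random processes on trees}, Random Structures Algorithms \textbf{53} (2018).
\bibitem{BGT} M.~Bayati, D.~Gamarnik and P.~Tetali, \emph{Combinatorial approach to the interpolation method and scaling limits in sparse random graphs}, Ann. Probab. \textbf{41} (2013).
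\bibitem{Bl} D.~Blackwell, \emph{Equivalent comparisons of experiments}, Ann. Math. Statist. \textbf{24} (1953).
\bibitem{BlS} E.~Blais and C.~Seth, \emph{Testing graph properties with the container method}, arXiv:2308.03289.
\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan, \emph{The phase transition in inhomogeneous random graphs}, Random Structures Algorithms \textbf{31} (2007).
\bibitem{BM} J.~Boursier and J.-C.~Mourrat, \emph{Free energy of non-convex multi-species Ising spin glasses with external fields}, arXiv:2610.18350.
\bibitem{Bo} L.~Bowen, \emph{Non-abelian free group actions: Markov processes, the Abramov--Rohlin formula and Yuzvinskii's formula}, Ergodic Theory Dynam. Systems \textbf{30} (2010).
\bibitem{CHI} H.-B.~Chen, F.-H.~Ho and V.~Issa, \emph{Free energy of non-convex vector spin glasses}, arXiv:2610.18744.
\bibitem{CIM} H.-B.~Chen, V.~Issa and J.-C.~Mourrat, \emph{Free energy of non-convex multi-species spin glasses with centered Ising spins}, arXiv:2606.16636.
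\bibitem{CKPZ} A.~Coja-Oghlan, F.~Krzakala, W.~Perkins and L.~Zdeborov\'a, \emph{Information-theoretic thresholds from the cavity method}, Adv. Math. \textbf{333} (2018).
\bibitem{DHM} M.~Dole\v{z}al, J.~Hladk\'y and A.~M\'ath\'e, \emph{Cliques in dense inhomogeneous random graphs}, Random Structures Algorithms \textbf{51} (2017).
\bibitem{DM} T.~Dominguez and J.-C.~Mourrat, \emph{Critical point representation of the mutual information in the sparse stochastic block model}, preprint, 2024.
\bibitem{GM} G.~Grimmett and C.~McDiarmid, \emph{On colouring random graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975).
\bibitem{KW} D.~Kleitman and K.~Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. \textbf{41} (1982).
\bibitem{KS} G.~Kozma and W.~Samotij, \emph{Lower tails via relative entropy}, Ann. Probab. \textbf{51} (2023).
\bibitem{KYMP} S.~Kumar, A.~Young, N.~Macris and H.~Pfister, \emph{Threshold saturation for spatially coupled LDPC and LDGM codes on BMS channels}, IEEE Trans. Inform. Theory \textbf{60} (2014).
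\bibitem{Mar} K.~Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory \textbf{32} (1986).
\bibitem{Mat} D.~Matula, \emph{The largest clique size in a random graph}, technical report, Southern Methodist University, 1976.
\bibitem{Mc} G.~McKinley, \emph{Super-logarithmic cliques in dense inhomogeneous random graphs}, arXiv:1903.01495.
\bibitem{Mo} A.~Montanari, \emph{Estimating random variables from random sparse observations}, European Trans. Telecommunications \textbf{19} (2008).
\bibitem{OAI} OpenAI, \emph{The M\'ezard--Parisi formula for diluted spin glasses}, preprint, 2026, github.com/openai/math.
\bibitem{Sa} J.~Salez, \emph{The interpolation method for random graphs with prescribed degrees}, Combin. Probab. Comput. \textbf{25} (2016).
\bibitem{Sh} C.~Shriver, \emph{Typical sofic entropy and local limits for free group shift systems}, preprint, 2023.
\end{thebibliography}

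\end{document}
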